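# Gear-Like Rolling of Nanotubes Without Commensurate Contact

Claude

*Autonomous unpublished manuscript*

We show analytically that a nanotube can be geared to a crystal with which it is not commensurate. The teeth form when one reciprocal lattice vector of the tube and one of the substrate have the same component along the tube axis. We derive their strength and the threshold between rolling and sliding, and prove that below this threshold the rotation follows the translation over any distance. The advance per turn is in general not the circumference. A (20,6) carbon nanotube on hexagonal boron nitride is predicted to advance 1.9 circumferences per turn at one orientation, and to turn backward at another. A reverse gear exists on graphite as well. The gear law survives weak bending, stretching and twisting of the tube.

Whether a small body rolls or slides on a crystal decides how it can be moved and whether it can transmit motion in a machine. Falvo *et al.* [1] found that multiwall carbon nanotubes (CNTs) roll on graphite only when the two lattices are in registry, and on none of the other substrates they tried. They concluded that commensurate lattices act as a gear. Such a gear needs matching materials and has a single ratio, one circumference per turn. Here we show that commensurate contact is a special case of a much weaker condition, and that the general atomic gear has other ratios, of either sign.

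Lock-in and rolling on graphite are well established by simulation [1-3]. Kolmogorov *et al.* [4] found that a slight difference in bond length moves the preferred orientations to incommensurate angles. That work is our closest precedent, and we do not claim the existence of such orientations as new. For unlike materials, Oz *et al.* [5] predicted weak corrugation and possible superlubricity for a chiral CNT aligned with hexagonal boron nitride (h-BN). Mandelli and Guerra [6] simulated aligned armchair BN tubes on graphene and reported pure rolling. Wang [7] simulated chirality-dependent transmission between two tubes. We borrow two ideas: a shared reciprocal vector locks a flat contact in one direction [8], and a noncontact rack and pinion is a phase-locking problem [9]. What is new, to our knowledge, is the law of motion at an incommensurate lock, together with the conditions under which it holds.

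Consider a tube of radius $R$ and length $L$ at a fixed gap $h$ above a rigid crystal. Take $z$ along its axis and $y$ across it. Let $\mathbf X$ be the position of its center and $\varphi$ its angle of rotation, positive for rolling toward $+y$. Reciprocal vectors of the substrate are written $\mathbf G$, and those of the unrolled outer wall $\mathbf g$. Since the wall is closed, $g_y=\ell/R$ with $\ell$ an integer. For the shortest vectors of an $(n,m)$ tube, $|\ell|=m$, $n$ or $n+m$. We call a pair $(\mathbf G,\mathbf g)$ *matched* if

$$G_z=g_z. \tag{1}$$

Our main result is that a matched pair with $\ell>0$ and $G_y\neq0$, if strong enough to overcome the rolling resistance, enforces

$$\ell\,\Delta\varphi=\mathbf G\cdot\Delta\mathbf X \tag{2}$$

to within $\pi/2$, along every slowly traversed path, however long. The precise conditions are Eq. (9) for a rigid tube and Eq. (12) for an elastic one.

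Equation (1) has the form of Snell's law, and it leaves $G_y$ free to differ from $g_y$. Let $\chi$ be the angle between $\mathbf g$ and the axis, and let $\rho=|\mathbf g|/|\mathbf G|$. By Eq. (2), a tube moved at right angles to its axis advances $\eta$ circumferences per turn, where

$$\eta=\frac{g_y}{G_y}=\pm\frac{\sin\chi}{\sqrt{\sin^2\chi-1+\rho^{-2}}}. \tag{3}$$

The two signs belong to two different orientations. Commensurate rolling is the case $\rho=1$ with the upper sign. With the lower sign the tube turns against its direction of travel. If the substrate lattice is the finer one, $|\eta|<1$. If it is the coarser one, $|\eta|>1$, and the ratio diverges at $\cos\chi=1/\rho$, which is $10.8°$ for a CNT on h-BN. Equation (2) also says that axial motion turns the tube like a screw when $G_z\ne0$, and that motion perpendicular to $\mathbf G$ does not turn it. Table I gives examples.

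| Substrate | $\rho$ | $\ell$ | Angle from alignment | Ratio $\eta$ | Relative strength |
|---|---|---|---|---|---|
| graphite (registry) | 1 | 6, 20, 26 | 0° | +1 | 1 |
| graphite | 1 | 6 | 25.5° | −1 | 0.14 |
| h-BN | 1.018 | 26 | 0.3° | +1.02 | 1.00 |
| h-BN | 1.018 | 20 | −1.0° | +1.03 | 0.99 |
| h-BN | 1.018 | 6 | 5.9° | +1.90 | 0.90 |
| h-BN | 1.018 | 6 | 19.5° | −1.90 | 0.32 |
| MoS$_2$ | 1.28 | 26 | 5.1° | +1.32 | 0.58 |

Table I. Gears of an unstrained (20,6) CNT ($R=9.23$ Å), evaluated from Eqs. (1), (3) and (7). The last column is the estimate $\exp(-R\delta^2/2\kappa)$, with an assumed decay rate $\kappa=4$ Å$^{-1}$. It compares each pair with a commensurate pair of equal corrugation. The angles repeat every 60° and change sign with the handedness of the tube.

We first obtain the energy of a rigid tube. An atom at lateral position $\mathbf r$ and height $\zeta$ has energy $\sum_{\mathbf G}V_{\mathbf G}(\zeta)e^{i\mathbf G\cdot\mathbf r}$ [10], which may be any smooth periodic potential. An atom at azimuth $\psi$ from the bottom of the tube lies at height $h+R(1-\cos\psi)$ and sideways offset $R\sin\psi$. Define

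$$f_{\mathbf G\ell}=\frac1{2\pi}\int_0^{2\pi}V_{\mathbf G}\big(h+R-R\cos\psi\big)\,e^{iG_yR\sin\psi-i\ell\psi}\,d\psi. \tag{4}$$

Rotation replaces $\psi$ by $\psi-\varphi$, so the total energy is exactly

$$E=\sum_{\mathbf G,\ell}f_{\mathbf G\ell}\,e^{i(\mathbf G\cdot\mathbf X-\ell\varphi)}\sum_{\rm atoms}e^{i(G_zz+\ell\psi)}.$$

The last sum stays bounded as $L$ grows unless $(\ell/R,G_z)$ is a reciprocal vector $\mathbf g$ of the wall, which is Eq. (1). In that case it equals $2\pi RLs_{\mathbf g}/A$ up to a bounded end correction. Here $A$ is the area of the wall's unit cell and $s_{\mathbf g}$ is its structure factor.

Now let the tube swivel in the plane by a small angle $2a/L$, so that its ends move sideways by $\pm a$. This shifts $G_z$ by $2aG_y/L+O(L^{-2})$. Averaging the added phase along the tube multiplies a matched term by ${\rm sinc}(G_ya)$, where ${\rm sinc}\,x=\sin x/x$. Unmatched terms remain $o(L)$, by summation by parts. Hence, as $L\to\infty$,

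$$\frac EL\to\sum_{\rm matched}c_{\mathbf{Gg}}\,{\rm sinc}(G_ya)\,e^{i(\mathbf G\cdot\mathbf X-\ell\varphi)},\qquad c_{\mathbf{Gg}}=\frac{2\pi R}{A}s_{\mathbf g}f_{\mathbf G\ell}. \tag{5}$$

Smoothness makes $f_{\mathbf G\ell}$, and its derivative with respect to orientation, decay faster than any power of $|\mathbf G|+|\ell|$. Differentiating a term brings down only $\mathbf G$, $\ell$, or the factor $2G_yz/L$, which is at most $|G_y|$. By dominated convergence, Eq. (5) therefore holds together with its first derivatives, uniformly in $\mathbf X$, $\varphi$ and bounded $a$. A flattened tube whose wall circulates like a belt around a fixed smooth profile [6] changes only the coefficients (4). The ratio (3) is thus independent of both the potential and the profile.

The strength of the teeth has a closed form. For a pair potential $e^{-\mu r}/r$, a flat layer gives $V_{\mathbf G}(\zeta)\propto e^{-\kappa\zeta}/\kappa$ with $\kappa^2=\mu^2+|\mathbf G|^2$. Put $\lambda_\pm=R(\kappa\pm G_y)/2$, both of which are positive. The integrand of Eq. (4) is then

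$$V_{\mathbf G}(h)\exp\big[\lambda_+(e^{i\psi}-1)+\lambda_-(e^{-i\psi}-1)\big]e^{-i\ell\psi}.$$

The generating function of the modified Bessel functions gives

$$f_{\mathbf G\ell}=V_{\mathbf G}(h)P_\ell,\qquad P_\ell=e^{-\kappa R}\Big(\frac{\lambda_+}{\lambda_-}\Big)^{\ell/2}I_\ell\big(2\sqrt{\lambda_+\lambda_-}\big)>0. \tag{6}$$

This is the distribution of the difference of two Poisson variables [11], with mean $G_yR$ and variance $\kappa R$. Write $\delta=g_y-G_y$ for the transverse mismatch. For $\kappa R\gg1$ and $|\delta|$ well below $\kappa$, the normal approximation gives the tooth energy per unit length as

$$U\equiv2|c_{\mathbf{Gg}}|\approx\frac{2|s_{\mathbf g}V_{\mathbf G}(h)|}{A}\sqrt{\frac{2\pi R}{\kappa}}\;e^{-R\delta^2/2\kappa}. \tag{7}$$

A thin tube touches the crystal along a strip too narrow to resolve $\delta$, and so it meshes almost as strongly as a commensurate one.

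The teeth are also present for a Lennard-Jones layer of one species. That potential is a superposition of the kernels $e^{-\mu r}/r$ with a weight $A_{12}\mu^{10}/10!-A_6\mu^4/4!$, which changes sign once, at $\kappa=\kappa_*$ say. Since $P_\ell>0$, differentiation under the integral shows that $e^{\kappa_*h}f_{\mathbf G\ell}$, apart from its constant structure factor, is strictly monotonic in $h$. It therefore vanishes for at most one value of the gap.

We now turn to the motion. Facets resist rotation [1], and we represent this resistance by a smooth $2\pi$-periodic energy $W(\varphi)$ per unit length, with maximum torque $\tau$ in each direction. A probe moves the center along any path $\mathbf X(t)$ at speed at most $v$. The tube is free to rotate and to swivel, and both motions are overdamped:

$$\gamma\dot\varphi=-\partial_\varphi(E/L)-W'(\varphi)+O(v),\qquad \gamma'\dot a=-\partial_a(E/L)+O(v). \tag{8}$$

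The $O(v)$ terms allow for drag due to the translation. The chosen pair and its negative contribute $-U\cos\theta\,{\rm sinc}(G_ya)$ to Eq. (5), where $\theta=\mathbf G\cdot\mathbf X-\ell\varphi+\alpha$ and $\alpha$ is a constant. Let $S_1=\sum|\ell'c|$ and $S_2=\sum G_y'^2|c|$, summed over all other matched pairs. Suppose that

$$\Big(\frac{\tau+S_1}{\ell U}\Big)^2+\Big(\frac{S_2}{G_y^2U}\Big)^2<1. \tag{9}$$

*Then every sufficiently long tube, started at $\theta=a=0$ and moved sufficiently slowly, keeps its orientation to within $O(1/L)$ and obeys Eq. (2) for all time. If instead $\tau>\ell U+S_1$, a long, slowly moved tube held at this orientation never completes a turn.*

To prove the first statement, use Eq. (9) to choose $\theta_0\in(0,\pi/2)$ with

$$\ell U\sin\theta_0>\tau+S_1,\qquad G_y^2U\cos\theta_0>S_2.$$

We show that the motion cannot leave the rectangle $|\theta|\le\theta_0$, $|a|\le a_0$, for small $a_0$. On the side $\theta=\theta_0$,

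$$\gamma\dot\varphi\ge\ell U\sin\theta_0\,{\rm sinc}(G_ya_0)-\tau-S_1-o(1)-O(v),$$

where $o(1)$ vanishes as $L\to\infty$. On the side $a=a_0$ we use ${\rm sinc}'x=-x/3+O(x^3)$ for the chosen pair, and the bound $|{\rm sinc}'x|\le|x|/3$ for the others. This gives

$$\gamma'\dot a\le-\frac{a_0}{3}\big[G_y^2U\cos\theta_0-S_2-O(a_0^2)\big]+o(1)+O(v).$$

Choose $a_0$ small, then $L$ large and $v$ small. On the first side $\dot\varphi$ exceeds a positive constant, so $\dot\theta=\mathbf G\cdot\dot{\mathbf X}-\ell\dot\varphi<0$. On the second side $\dot a<0$. The same estimates hold with reversed signs on the opposite sides. The flow points inward everywhere, so $|\theta|<\pi/2$ for all time, which is Eq. (2).

For the second statement, the lattice torque is at most $\ell U+S_1+o(1)$. Hence $\dot\varphi<0$ wherever $W'=\tau$, and $\dot\varphi>0$ wherever $W'=-\tau$. These angles recur every turn, and they trap $\varphi$.

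For the incommensurate entries of Table I, every other matched pair has either a large $\delta$ or a higher substrate harmonic, which decays faster with height. Equation (6) puts their contribution at a percent or less. The two statements then meet at a single threshold: the tube rolls for $\tau<\ell U$ and slides for $\tau>\ell U$.

Matching is also necessary. At all but countably many orientations, no pair with $\mathbf G\ne0$ is matched, and Eq. (5) does not depend on $\mathbf X$. Unless the remaining energy is exactly independent of $\varphi$, the same trapping argument shows that a long, slowly moved tube held there slides.

These results contain the earlier ones. In registry on graphite, three pairs with $\mathbf G=\mathbf g$ are matched at once. At fixed axial position their sum depends only on $X_y-R\varphi$, which gives the rolling without slip of Ref. [1]. For $R=10$ nm, Eq. (7) confines the reverse gear to tubes within about 3° of zigzag. It also reduces the leading coupling to MoS$_2$ by a factor of more than 100. This is consistent with thick tubes rolling only on graphite and only in registry. The aligned armchair tubes of Ref. [6] are the case $g_z=0$, for which Eq. (3) differs from pure rolling by only 2%. The (20,10) tube of Ref. [5] is unmatched at alignment, but has matched orientations 0.2°, 1.2° and 3.2° away.

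The rigid model leaves two questions. Can a long tube bend, stretch or twist its way out of mesh? And is the meshed state stable against distortions of long wavelength? To answer them we treat an infinite elastic rod with displacement $\mathbf w(z,t)=(w_y,w_z,w_s)$, where $w_s=R\varphi$. We keep the three leading couplings of two hexagonal lattices. These are the matched pair $(j=1)$ and its rotations by $\pm120°$ $(j=2,3)$, with amplitudes $U_j$ obtained from Eq. (4) as before. The energy per unit length is

$$\tfrac12\big(Bw_y''^2+Kw_z'^2+Cw_s'^2\big)+W(w_s/R)-\sum_{j=1}^3U_j\cos\Theta_j, \tag{10}$$

$$\Theta_j=q_jz+\mathbf k_j\cdot\mathbf w+\alpha_j,\qquad \mathbf k_j=(G_{jy},G_{jz},-\ell_j/R),\qquad q_j=G_{jz}-g_{jz}.$$

Here $U_1=U$, $\ell_1=\ell$, and the $\mathbf k_j$ sum to zero. The matched pair has $q_1=0$. The others have $q_2=-q_3\equiv q$, with $|q|=\sqrt3|\delta|/2$, which we take to be nonzero. Each component of $\mathbf w$ is overdamped with its own drag $\gamma_i$. Uniform forces make the mean translation follow $\mathbf X(t)$.

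The local force on component $i$ is at most $F_i=\sum_jU_j|k_{ji}|$, plus $\tau/R$ when $i=s$. Define

$$\varepsilon=\max_j\sum_i\frac{|k_{ji}|F_i}{D_i},\qquad (D_y,D_z,D_s)=(Bq^4,Kq^2,Cq^2). \tag{11}$$

*An initially uniform tube, started in mesh and moved slowly, obeys Eq. (2) for its mean rotation for all time, provided that*

$$\tau<\ell U\big(1-\tfrac12\varepsilon^2\big)-\varepsilon\big(|\ell_2|U_2+|\ell_3|U_3\big). \tag{12}$$

For the proof, note that the solution keeps the spatial period $2\pi/|q|$. Let $\langle\cdot\rangle$ be the mean over a period, $\|\cdot\|$ the root mean square, and $\tilde{\mathbf w}=\mathbf w-\langle\mathbf w\rangle$. Multiply the equation for $w_i$ by $\tilde w_i$ and average. The uniform forces drop out, and every wavenumber in $\tilde w_i$ is at least $|q|$ in magnitude, so

$$\frac{\gamma_i}{2}\frac{d}{dt}\|\tilde w_i\|^2\le-D_i\|\tilde w_i\|^2+F_i\|\tilde w_i\|.$$

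Thus $\|\tilde w_i\|\le F_i/D_i$ at all times, and $\|\mathbf k_j\cdot\tilde{\mathbf w}\|\le\varepsilon$. Since $\sin(\pm qz+{\rm const})$ has zero mean, it follows that $|\langle\sin\Theta_{2,3}\rangle|\le\varepsilon$. When $\theta=\langle\Theta_1\rangle$ reaches $\pi/2$, we also have

$$\langle\sin\Theta_1\rangle=\langle\cos(\mathbf k_1\cdot\tilde{\mathbf w})\rangle\ge1-\tfrac12\varepsilon^2.$$

The mean torque $\sum_j\ell_jU_j\langle\sin\Theta_j\rangle-\langle W'\rangle$ is then bounded below by a positive constant, by Eq. (12). For small $v$ this makes $\dot\theta<0$. The argument at $\theta=-\pi/2$ is the same, so $\theta$ stays between the two values.

As an illustration, take the $\eta=1.9$ gear of Table I, for which $|q|=0.27$ Å$^{-1}$. Assume $U_j=5$ meV/Å, and sheet moduli of 21 eV/Å$^2$ in tension and 9 eV/Å$^2$ in shear. Then $B\approx5\times10^4$ eV Å, $K\approx1200$ eV/Å and $C\approx520$ eV/Å. Equation (11) gives $\varepsilon<0.006$, and the bound (12) lies within 5% of the rigid threshold. Rod theory overstates the stiffness at this wavelength, but the proof needs only lower bounds $D_i$. With values ten times smaller, more than half of the threshold survives.

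For the second question, set $W=0$ and multiply all $U_j$ by a factor $\nu$. *For small enough $\nu$ there is a meshed equilibrium that is linearly stable at every wavelength. It has exactly two zero modes, which are the motions allowed by Eq. (2), and these meet no static friction.*

Take a periodic minimizer $\mathbf w$ of Eq. (10). It exists because the energy is coercive in $\tilde{\mathbf w}$ and depends on the mean only through phases. The forces are $O(\nu)$, so $\tilde{\mathbf w}=O(\nu)$. Comparison with the uniform meshed state then gives $\langle\cos\Theta_1\rangle=1+O(\nu)$.

Choose $\mathbf b\neq0$ perpendicular to every $\mathbf k_j$. Choose $\mathbf d$ with $\mathbf k_1\cdot\mathbf d=0$ and $\mathbf k_2\cdot\mathbf d=q$. Substitution shows that

$$\mathbf w(z+\sigma)+\sigma\mathbf d+\sigma'\mathbf b$$

is an equilibrium of the same energy for all $\sigma$ and $\sigma'$. Its mean sweeps out the whole plane allowed by Eq. (2), so the static friction vanishes.

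The second variation is the elastic operator plus $\nu Q(z)$, where $Q=\sum_jU_j\cos\Theta_j\,\mathbf k_j\mathbf k_j^T$ and $\langle Q\rangle=U\mathbf k_1\mathbf k_1^T+O(\nu)$. Consider a Bloch wavenumber $|p|\le|q|/2$. The harmonics $p\pm q,\ p\pm2q,\dots$ have elastic stiffness bounded away from zero, so their block is positive for small $\nu$. Eliminating them leaves the $3\times3$ matrix

$$H(p)={\rm diag}(Bp^4,Kp^2,Cp^2)+\nu U\mathbf k_1\mathbf k_1^T+\nu^2N(p).$$

The matrix $N$ is Hermitian, satisfies $N(-p)=N(p)^*$, and has two derivatives in $p$ bounded uniformly in $\nu$.

Since $Q(z)\mathbf b=0$, we have $N(p)\mathbf b=0$ for every $p$. Since $\mathbf d+\mathbf w'(z)$ is a zero mode with mean $\mathbf d$, we have $N(0)\mathbf d=0$. Hence $N(p)\mathbf d=O(p)$, and the real, even function $\mathbf d^TN(p)\mathbf d$ is $O(p^2)$. Expanding any vector $\boldsymbol\xi$ in the basis $\mathbf b,\mathbf d,\mathbf k_1$ gives

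$$|\boldsymbol\xi^\dagger N\boldsymbol\xi|\le{\rm const}\cdot M,\qquad M=p^2|\boldsymbol\xi|^2+|\mathbf k_1\cdot\boldsymbol\xi|^2.$$

Because $G_y\ne0$, the component $\xi_y$ is determined by $\xi_z$, $\xi_s$ and $\mathbf k_1\cdot\boldsymbol\xi$. The first two terms of $H$ therefore contribute at least a positive constant times $\nu M$, which dominates the $\nu^2$ term. So $H(p)$ is positive for $p\neq0$, and $H(0)$ is nonnegative and vanishes only on the plane of $\mathbf b$ and $\mathbf d$. This completes the proof.

These results turn the atomic gear from a property of matching materials into a mechanism whose ratio and direction are set by chirality and orientation. They can be tested with the measurement of Ref. [1], provided the axial position is held or recorded. Any feature of the lateral force that is tied to the rotation of the tube should repeat every $2\pi R|\eta|$ instead of every $2\pi R$. Our proofs assume overdamped motion at zero temperature, a rigid substrate and a fixed gap, and the numerical values are evaluations of the formulas with assumed parameters. Thermal slip, vertical buckling and the free ends of a flexible tube remain to be treated.

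---

[1] M. R. Falvo, J. Steele, A. Buldum, J. D. Schall, R. M. Taylor II, J. P. Lu, D. W. Brenner, and R. Superfine, arXiv:cond-mat/0004076 (2000).

[2] A. Buldum and J. P. Lu, Phys. Rev. Lett. **83**, 5050 (1999).

[3] J. D. Schall and D. W. Brenner, Mol. Simul. **25**, 73 (2000).

[4] A. N. Kolmogorov, V. H. Crespi, M. H. Schleier-Smith, and J. C. Ellenbogen, Phys. Rev. Lett. **92**, 085503 (2004).

[5] I. Oz, I. Leven, Y. Itkin, A. Buchwalter, K. Akulov, and O. Hod, J. Phys. Chem. C **120**, 4466 (2016); arXiv:1512.08612.

[6] D. Mandelli and R. Guerra, Nanoscale **12**, 13046 (2020); arXiv:2002.02253.

[7] Z. Wang, arXiv:1909.12115 and arXiv:1909.12124 (2019).

[8] X. Cao *et al.*, Phys. Rev. E **103**, 012606 (2021); arXiv:2104.07656.

[9] A. Ashourvan, M. Miri, and R. Golestanian, Phys. Rev. Lett. **98**, 140801 (2007).

[10] W. A. Steele, Surf. Sci. **36**, 317 (1973).

[11] J. G. Skellam, J. R. Stat. Soc. **109**, 296 (1946).
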